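\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\title[Curvature from sphere data]{A short proof that sphere data determines the curvature along a Finsler geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Hoop, Ilmavirta, and Lassas proved that wave fronts of point sources, observed in an open subset of a Finsler manifold, determine the curvature operator and the Jacobi fields backwards along every geodesic through that set. We give a short proof of this theorem, in which their nonlinear system of differential equations is replaced by one linear identity, differentiated twice. As a consequence we also determine the Finsler function near the lift of the geodesic to the tangent bundle.
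\end{abstract}

\maketitle

\section{Introduction}

Why do pieces of spheres, seen in a small part of a Finsler manifold, determine the curvature far away?
We answer this by comparing the zeros of Jacobi fields.

The question comes from seismology.
The fastest waves in an anisotropic elastic body travel along the geodesics of a Finsler metric.
The wave front of a point source is then a sphere, and its radius is the travel time.
One records the fronts and their radii in an open set~$U$, without knowing where the sources are, and asks for the geometry outside~$U$.

De Hoop, Ilmavirta, and Lassas~\cite[Theorem~5]{dHIL} showed that this data determines the curvature operator and the Jacobi fields along any geodesic arriving in~$U$.
We reprove their result as theorem~\ref{thm:main}, in the same generality.
The metric may be irreversible and incomplete, and conjugate points are allowed.

The idea is as follows.
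Given two manifolds with the same data, pair the Jacobi fields~$J_1$ and~$J_2$ that agree near the point of observation.
The normal geodesics of a sphere meet at its center, so~$J_2$ vanishes wherever~$J_1$ does.
Thus $J_2=AJ_1$ for a matrix function~$A$ independent of the pair.
The Jacobi equation has no first order term, and this forces~$A$ to be constant.

\subsection{Earlier results}

The problem goes back to Dix~\cite{Dix}, who treated wave speeds depending only on depth.
The Riemannian version was solved by de Hoop, Holman, Iversen, Lassas, and Ursin~\cite{dHHILU} by means of a closed nonlinear system for the inverse shape operator and its first three derivatives.

The proof in~\cite{dHIL}, which is the only earlier proof of theorem~\ref{thm:main} known to us, develops that method.
It uses the Riccati equation and a third order expansion of the inverse shape operator to express the curvature through Jacobi fields.
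This gives a nonlinear system for eight matrix functions of two variables, coupled through their values on the diagonal.
Initial values are patched together around the conjugate locus, and uniqueness follows from a contraction estimate and a continuation argument~\cite[Lemmas~9--11]{dHIL}.
Our proof needs none of these steps.

The closest relative of our argument lies outside inverse problems.
The spaces of Jacobi fields vanishing at time~$t$ form a curve in a Grassmannian, and curvature is known to be an invariant of this curve; see~\cite{Ahdout,AZ,APD} and, for Finsler metrics,~\cite{DV}.
In particular, our computation~\eqref{eq:key} is in transposed form the one by which \'Alvarez Paiva and Dur\'an prove the uniqueness of normal frames~\cite[Proposition~4.2]{APD}.
Ivanov and Lytchak~\cite[Lemma~2.3]{IL} prove the related fact that the Jacobi fields, given as vector fields along a geodesic, determine the covariant derivative and the curvature operator.
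Our contribution is to notice that sphere data supplies the hypothesis of this computation directly.
No result of these papers is assumed below.

Two other devices are borrowed.
Comparing two equations through the quotient of their fundamental matrices is familiar from inverse spectral theory~\cite{FY}.
Matching the geodesics of two manifolds by their initial data is a classical way to build isometries; Yi~\cite{Yi} recently used it, with a focusing criterion, on simple Riemannian manifolds.

\subsection{The geometric setting}

We collect the notation and the textbook facts that we use; see~\cite{BCS,Shen}.

\subsubsection{Finsler geometry}

Let~$M$ be a smooth manifold without boundary, of dimension $n\geq2$.
(For $n=1$ theorem~\ref{thm:main} is empty.)
A Finsler function $F\colon TM\to[0,\infty)$ is positively homogeneous of degree one on each fiber, and smooth and positive on $TM\setminus0$.
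The fiberwise Hessian~$g_v$ of $\frac12F^2$ is required to be positive definite at every $v\neq0$.
The unit sphere of each fiber is then strictly convex, and its tangent space at~$v$ is the kernel of $g_v(v,\,\cdot\,)$.

All our geodesics have unit speed, and~$\gamma_v$ denotes the one with $\dot\gamma_v(0)=v$.
The geodesic flow is smooth and has an open domain.
Thus, if a geodesic exists on a compact time interval, so do the geodesics with nearby initial data.

\subsubsection{Operators along a geodesic}

Let $\gamma\colon I\to M$ be a geodesic on an open interval $I\ni0$.
Along it we have the inner product~$g_{\dot\gamma}$, the covariant derivative~$D_t$ of the Chern connection, and the curvature operator~$R(t)$.
Isometries preserve all three.
The derivative~$D_t$ is compatible with~$g_{\dot\gamma}$, the operator~$R(t)$ is self-adjoint, and $D_t\dot\gamma=R\dot\gamma=0$.
Hence parallel transport and~$R$ preserve the normal spaces $N_t=\dot\gamma(t)^\perp$.

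The variation field of a smooth family of geodesics is a Jacobi field, that is, a solution of $D_t^2J+RJ=0$.
It is called normal if $J(t)\in N_t$ for all~$t$.
If all geodesics of the family are at~$\gamma(t)$ at time~$t$, with velocities~$w(\sigma)$, then $J(t)=0$ and $D_tJ(t)=w'(0)$.
Here~$w'(0)$ can be any tangent vector of the unit sphere at~$\dot\gamma(t)$, which is to say any vector of~$N_t$.
So these families produce exactly the normal Jacobi fields vanishing at~$t$.

We call $t\in I\setminus\{0\}$ a \emph{conjugate time} if some nonzero normal Jacobi field vanishes at both~$0$ and~$t$.
If $t<0$ is not conjugate, then $\exp_{\gamma(t)}$ is a diffeomorphism near $\abs{t}\dot\gamma(t)$.

\subsubsection{Parallel frames}

Identify each~$N_t$ with~$N_0$ by parallel transport.
Then~$R(t)$ becomes a self-adjoint operator~$\hat R(t)$ on~$N_0$, and the normal Jacobi fields become the solutions $J\colon I\to N_0$ of
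\begin{equation}
\label{eq:jacobi}
J''+\hat RJ=0.
\end{equation}
We write $\hat U(t,s)\colon N_0^2\to N_0^2$ for the solution operator, which takes $(J(s),J'(s))$ to $(J(t),J'(t))$.

\subsection{The inverse problem}

We use the data introduced in~\cite{dHIL}.

\subsubsection{Sphere data}

Let $U\subset M$ be open.

\begin{definition}
Let $p\in M$ and $r>0$.
Let~$\Omega$ be a connected, relatively open subset of $\{w\in T_pM;F(w)=r\}$ that contains no critical point of~$\exp_p$ and is mapped injectively into~$U$ by it.
The hypersurface $\Sigma=\exp_p(\Omega)$ is a \emph{visible smooth sphere} with center~$p$ and radius~$r$.
It is oriented so that the geodesics from~$p$ cross it outwards.
The \emph{sphere data} $SD(U,M,F)$ is the set of all such pairs $(\Sigma,r)$.
\end{definition}

An oriented hypersurface has at each point a unique outward unit normal~$\nu$, meaning an outward unit vector for which $g_\nu(\nu,\,\cdot\,)$ vanishes on the tangent plane.
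Indeed, by strict convexity the unit sphere has exactly one tangent plane parallel to a given hyperplane on each side of it.

The outward unit normals of a visible smooth sphere are the velocities of the geodesics from its center.
This is the Gauss lemma; it holds because the tangent vectors of the sphere are values of normal Jacobi fields.
Consequently a visible smooth sphere~$\Sigma$ with center~$p$ and radius~$r$ satisfies
\begin{equation}
\label{eq:center}
\gamma_{\nu(y)}(-r)=p
\quad\text{for all }y\in\Sigma.
\end{equation}

\subsubsection{Theorems}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~5]{dHIL}}]
\label{thm:main}
For $i=1,2$, let~$U_i$ be an open subset of a Finsler manifold $(M_i,F_i)$ without boundary.
Let $\psi\colon U_1\to U_2$ be an isometry such that $(\Sigma,r)\mapsto(\psi(\Sigma),r)$ maps $SD(U_1,M_1,F_1)$ onto $SD(U_2,M_2,F_2)$.

Let $\gamma_i\colon I\to M_i$ be unit speed geodesics on an open interval $I\ni0$, with $\gamma_1(0)\in U_1$ and $\dot\gamma_2(0)=\der\psi(\dot\gamma_1(0))$.
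Use~$\der\psi$ to regard their normal spaces at time~$0$ as a single space~$N_0$.
Then
\[
\hat R_1(t)=\hat R_2(t)
\quad\text{and}\quad
\hat U_1(t,s)=\hat U_2(t,s)
\]
for all $t,s\in I_-:=I\cap(-\infty,0]$.
\end{theorem}

In~\cite[Theorem~6]{dHIL} this is used to recover the fundamental tensor in surface normal coordinates.
Our point of view gives the Finsler function itself in an open set of directions.

\begin{theorem}
\label{thm:F}
In the setting of theorem~\ref{thm:main}, let $t\in I_-$.
There is a diffeomorphism~$f$ from a neighborhood of~$\gamma_1(t)$ to a neighborhood of~$\gamma_2(t)$ such that $\der f(\dot\gamma_1(t))=\dot\gamma_2(t)$ and $F_2\circ\der f=F_1$ in a neighborhood of~$\dot\gamma_1(t)$ in~$TM_1$.
\end{theorem}

Section~\ref{sec:main} contains the proof of theorem~\ref{thm:main}.
We deduce theorem~\ref{thm:F} from it in section~\ref{sec:F}.

\section{Proof of the main theorem}
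\label{sec:main}

We work under the assumptions of theorem~\ref{thm:main}.

\subsection{Spheres and zeros of Jacobi fields}

The \emph{partner} of a geodesic~$c_1$ of~$M_1$ with $c_1(0)\in U_1$ is the geodesic~$c_2$ of~$M_2$ with $\dot c_2(0)=\der\psi(\dot c_1(0))$.
Since~$\psi$ is an isometry, $c_2=\psi\circ c_1$ near time~$0$.
Likewise, the \emph{partner} of a normal Jacobi field~$J_1$ along~$\gamma_1$ is the normal Jacobi field~$J_2$ along~$\gamma_2$ with $J_2(0)=J_1(0)$ and $J_2'(0)=J_1'(0)$.

The sphere data enters only through the next lemma.

\begin{lemma}
\label{lma:zeros}
Let $t\in I$ be negative and not a conjugate time of~$\gamma_1$.
If a normal Jacobi field~$J_1$ along~$\gamma_1$ vanishes at~$t$, then so does its partner~$J_2$.
\end{lemma}

\begin{proof}
Consider the geodesics~$c_1$ with $c_1(t)=\gamma_1(t)$ and with~$\dot c_1(t)$ close to~$\dot\gamma_1(t)$.
As~$t$ is not conjugate, the points~$c_1(0)$ form a visible smooth sphere $\Sigma\subset U_1$ of radius~$\abs{t}$, with outward unit normals~$\dot c_1(0)$.
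By assumption the oriented hypersurface~$\psi(\Sigma)$ is a visible smooth sphere of radius~$\abs{t}$ in~$M_2$.
Since~$\psi$ is an isometry, its outward unit normals are the velocities~$\dot c_2(0)$ of the partners.
By~\eqref{eq:center}, all the partners are at the center of~$\psi(\Sigma)$ at time~$t$.

Now~$J_1$ is the variation field of a family~$c_1^\sigma$ of such geodesics, with $c_1^0=\gamma_1$.
For small~$\sigma$ the partners~$c_2^\sigma$ form a smooth family on a neighborhood of $[t,0]$, with $c_2^0=\gamma_2$.
Its variation field is a Jacobi field equal to $\der\psi(J_1)$ near time~$0$, so it is~$J_2$.
As $c_2^\sigma(t)$ does not depend on~$\sigma$, we get $J_2(t)=0$.
\end{proof}

Conjugate times will be handled by continuity.
For that we need a classical fact, whose proof we recall.

\begin{lemma}
\label{lma:discrete}
The conjugate times of a geodesic do not accumulate in~$I$.
\end{lemma}

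\begin{proof}
Suppose that conjugate times $t_k\neq t$ converge to $t\in I$.
Take solutions~$V_k$ of~\eqref{eq:jacobi} with $V_k(0)=V_k(t_k)=0$ and $\abs{V_k'(0)}=1$.
A subsequence converges locally in~$C^1$ to a solution $V\neq0$ with $V(0)=V(t)=0$.
The function $\ip{V_k'}{V}-\ip{V_k}{V'}$ is constant because~$\hat R$ is self-adjoint, and it vanishes at~$0$.
Hence $\ip{V_k'(t_k)}{V(t_k)}=0$.
Dividing by $t_k-t$ and passing to the limit gives $\abs{V'(t)}^2=0$.
Thus $V=0$, a contradiction.
\end{proof}

\subsection{Determination of the curvature}

It remains to compare each Jacobi field with its partner.

\begin{proof}[Proof of theorem~\ref{thm:main}]
For partners~$J_1$ and~$J_2$, the operator $\hat U_2(t,0)\hat U_1(0,t)$ takes $(J_1(t),J_1'(t))$ to $(J_2(t),J_2'(t))$.
Denote its first block row by $(A(t),B(t))$.
Then $A,B\colon I\to\End(N_0)$ are smooth, $A(0)=\id$, and all partners satisfy
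\begin{equation}
\label{eq:AB}
J_2=AJ_1+BJ_1'.
\end{equation}

At any given time~$t$, the vectors~$J_1(t)$ and~$J_1'(t)$ can be prescribed freely.
Lemma~\ref{lma:zeros} therefore says that $B(t)=0$ whenever $t<0$ is not a conjugate time of~$\gamma_1$.
These times are dense in~$I_-$ by lemma~\ref{lma:discrete}, so $B=0$ on~$I_-$.

Thus $J_2=AJ_1$ on~$I_-$.
Differentiating twice and using the two Jacobi equations, we find
\begin{equation}
\label{eq:key}
0=J_2''+\hat R_2J_2=2A'J_1'+(A''-A\hat R_1+\hat R_2A)J_1.
\end{equation}
Again~$J_1(t)$ and~$J_1'(t)$ are arbitrary, so both coefficients vanish on~$I_-$.
The first gives $A'=0$, whence $A=\id$.
The second then gives $\hat R_1=\hat R_2$.
The two Jacobi equations thus coincide on the interval~$I_-$, and so do their solution operators.
\end{proof}

\begin{remark}
The proof uses only the spheres through the single point~$\gamma_1(0)$ with outward normal~$\dot\gamma_1(0)$, and only a dense set of their radii.
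\end{remark}

\begin{remark}
The proof in~\cite{dHIL} comes with a reconstruction procedure, and our computation yields a linear one.
Let $X,Y\colon I\to\End(N_0)$ solve~\eqref{eq:jacobi} with $X(0)=Y'(0)=\id$ and $X'(0)=Y(0)=0$.
If $t<0$ is not conjugate, then~$Y(t)$ is invertible, and the normal Jacobi fields vanishing at~$t$ are those with $J'(0)=S(t)J(0)$, where $S=-Y^{-1}X$.
These are the variation fields of the normal geodesics of the sphere with center~$\gamma(t)$ and radius~$\abs{t}$.
So~$S(t)$ is known from the data; it is the shape operator of that sphere at~$\gamma(0)$.

Differentiating $X+YS=0$ once and twice gives $X'+Y'S=-YS'$ and $2Y'S'+YS''=0$.
If $S'(t)u=0$, the first identity shows that the solution with initial data $(u,S(t)u)$ vanishes together with its derivative at~$t$, so $u=0$.
The second identity can therefore be written as
\begin{equation}
Y'=-\tfrac12YS''(S')^{-1}.
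\end{equation}
On each maximal interval of negative non-conjugate times, this determines $(X,Y)=(-YS,Y)$ up to a constant left factor.
The map $(X(t),Y(t))\colon N_0^2\to N_0$ is surjective for all~$t$ and continuous in~$t$, so the factor is fixed by the value at the right endpoint.
Starting from the value $(\id,0)$ at $t=0$, we find~$Y$ on one interval after another.
Finally $\hat R=-Y''Y^{-1}$, extended to the conjugate times by continuity.
Related formulas, linking the travel time derivative of the data to geometrical spreading, are used in seismic imaging~\cite{CFS,IT}.
\end{remark}

\section{The Finsler function near the geodesic}
\label{sec:F}

We now let the reference geodesic vary.
Let~$\Phi^i_s$ be the geodesic flow on the unit sphere bundle~$SM_i$, and let~$\pi$ denote the projection to the base.

\begin{proof}[Proof of theorem~\ref{thm:F}]
Let $W\subset SM_1$ be a small open neighborhood of~$\dot\gamma_1(t)$ with connected fibers.
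The map
\[
\Psi=\Phi^2_t\circ\der\psi\circ\Phi^1_{-t}
\]
is a diffeomorphism of~$W$ onto an open subset of~$SM_2$.
It takes the velocity~$\dot c_1(t)$ of a geodesic to the velocity~$\dot c_2(t)$ of its partner.

Varying~$\dot c_1(t)$ within a fiber of~$W$ produces a normal Jacobi field along~$c_1$ that vanishes at~$t$, and its partner along~$c_2$.
By theorem~\ref{thm:main}, applied to~$c_1$ and~$c_2$, the partner also vanishes at~$t$.
So $\pi\circ\Psi$ is constant on the fibers of~$W$, and $\pi\circ\Psi=f\circ\pi$ for a smooth map $f\colon\pi(W)\to M_2$.

The map~$\der\psi$ commutes with the flows for short times, and hence so does~$\Psi$.
For $w\in W$ and small~$s$ this gives
\begin{equation}
\label{eq:f}
f(\pi(\Phi^1_sw))=\pi(\Phi^2_s\Psi(w)).
\end{equation}
Differentiating at $s=0$, we get $\der f(w)=\Psi(w)$.
Therefore $F_2\circ\der f=F_1$ on~$W$, and by homogeneity on the open cone over~$W$.

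On the fiber of~$W$ over~$\gamma_1(t)$, the map $\der f=\Psi$ is an immersion into the unit sphere at~$\gamma_2(t)$, which has the same dimension.
Its image is open in that sphere and so spans $T_{\gamma_2(t)}M_2$.
Thus~$\der f$ is invertible at~$\gamma_1(t)$, and~$f$ is a diffeomorphism near this point.
\end{proof}

\begin{remark}
The normal geodesics of corresponding spheres~$\Sigma$ and~$\psi(\Sigma)$ are partners.
By~\eqref{eq:f}, the two surface normal exponential maps therefore differ locally, at negative times, by composition with a map~$f$ as in theorem~\ref{thm:F}.
So they have the same singular points, and elsewhere they give the same coordinate expression for the fundamental tensor in the direction of the normal geodesics.
This recovers~\cite[Theorem~6]{dHIL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ}
A.~Agrachev and I.~Zelenko,
\emph{Geometry of Jacobi curves.~I},
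J. Dynam. Control Systems \textbf{8} (2002), 93--140.

\bibitem{Ahdout}
S.~Ahdout,
\emph{Fanning curves of Lagrangian manifolds and geodesic flows},
Duke Math. J. \textbf{59} (1989), 537--552.

\bibitem{APD}
J.~C. \'Alvarez Paiva and C.~E. Dur\'an,
\emph{Geometric invariants of fanning curves},
Adv. in Appl. Math. \textbf{42} (2009), 290--312. arXiv:math/0502481.

\bibitem{BCS}
D.~Bao, S.-S. Chern, and Z.~Shen,
\emph{An introduction to Riemann--Finsler geometry},
Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{CFS}
M.~K. Cameron, S.~B. Fomel, and J.~A. Sethian,
\emph{Seismic velocity estimation from time migration},
Inverse Problems \textbf{23} (2007), 1329--1369.

\bibitem{dHHILU}
M.~V. de Hoop, S.~F. Holman, E.~Iversen, M.~Lassas, and B.~Ursin,
\emph{Recovering the isometry type of a Riemannian manifold from local boundary diffraction travel times},
J. Math. Pures Appl. \textbf{103} (2015), 830--848. arXiv:1211.6127.

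\bibitem{dHIL}
M.~V. de Hoop, J.~Ilmavirta, and M.~Lassas,
\emph{Reconstruction along a geodesic from sphere data in Finsler geometry and anisotropic elasticity},
arXiv:2102.10383.

\bibitem{Dix}
C.~H. Dix,
\emph{Seismic velocities from surface measurements},
Geophysics \textbf{20} (1955), 68--86.

\bibitem{DV}
C.~Dur\'an and H.~Vit\'orio,
\emph{Moving planes, Jacobi curves and the dynamical approach to Finsler geometry},
arXiv:1701.01705.

\bibitem{FY}
G.~Freiling and V.~Yurko,
\emph{Inverse Sturm--Liouville problems and their applications},
Nova Science Publishers, 2001.

\bibitem{IL}
S.~Ivanov and A.~Lytchak,
\emph{Rigidity of Busemann convex Finsler metrics},
Comment. Math. Helv. \textbf{94} (2019), 855--868. arXiv:1711.02951.

\bibitem{IT}
E.~Iversen and M.~Tygel,
\emph{Image-ray tracing for joint 3D seismic velocity estimation and time-to-depth conversion},
Geophysics \textbf{73} (2008), S99--S114.

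\bibitem{Shen}
Z.~Shen,
\emph{Lectures on Finsler geometry},
World Scientific, 2001.

\bibitem{Yi}
Y.~Yi,
\emph{Rigidity of simple Riemannian manifolds from semidefinite boundary Hessians of distance difference functions},
arXiv:2612.02842.

\end{thebibliography}

\end{document}
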